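\documentclass[12pt]{amsart}
\usepackage{amssymb,enumerate,fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}{Question}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\End}{End}

\begin{document}

\title{The size of the cone of subspace arrangements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every family $\cS$ of $r$-element subsets of $\{1,\dots,n\}$, we construct an
arrangement of $n$ subspaces whose rank function is proportional to
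$4\min\{|A|,r\}-\chi_{\cS}(A)$. It follows that the cone of realizable polymatroids
is as large as the cone of all polymatroids up to an absolute constant factor, whether
size is measured by inscribed cubes or by volume radius. This bounds the combined
strength of all linear rank inequalities and all information inequalities. The same
construction produces doubly exponentially many algebraic matroids, and secret sharing
schemes of information ratio $4$ for all uniform access structures.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

\subsection{Preliminaries}

Let $[n]=\{1,\dots,n\}$. By a \textbf{polymatroid} on $[n]$ we mean an integer valued
function $P$ on the subsets of $[n]$ which satisfies the \textbf{basic inequalities}:
$P(\emptyset)=0$, $P$ is nondecreasing, and $P(A\cup B)+P(A\cap B)\le P(A)+P(B)$.
It is a \textbf{matroid} if $P(\{i\})\le 1$ for every $i$.

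Given subspaces $V_1,\dots,V_n$ of a finite dimensional vector space over $K$, put
$V_A=\sum_{i\in A}V_i$. The function $A\mapsto\dim V_A$ is a polymatroid, and the
polymatroids of this form are called \textbf{realizable} over $K$. We sometimes use
left vector spaces over a division ring $K$, but when $K$ is not named it is understood
to be a field. We call $P$ \textbf{multilinear} over $K$ if $kP$ is realizable over $K$
for some integer $k\ge1$. A matroid $P$ is \textbf{algebraic} in characteristic $p$ if
some field extension in that characteristic contains elements $y_1,\dots,y_n$ such that
$P(A)$ is the transcendence degree of $\{y_i : i\in A\}$ for all $A$.

Two kinds of functions will appear throughout. The first is the uniform matroid
\[
U_r(A)=\min\{|A|,r\},
\]
which comes from $n$ general lines in dimension $r$. The second is the indicator
function $\chi_{\cS}$ of a family $\cS$ of subsets of $[n]$.

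\subsection{The realizable cone}

Let $H_n$ be the space of real functions on the subsets of $[n]$ that vanish on
$\emptyset$. Its dimension is $N=2^n-1$. The basic inequalities define a cone
$\cP_n\subset H_n$, and the realizable polymatroids generate a convex subcone $\cR_n$.
A \textbf{linear rank inequality} is a linear functional which is nonnegative on $\cR_n$.

Ingleton \cite{Ing} found the first linear rank inequality that does not follow from the
basic ones, and with its permutations it describes $\cR_4$ \cite{HRSV}. Kinser
\cite{Kin} gave a new irreducible inequality $I_n$ for every $n\ge 5$, where $I_4$ is
Ingleton's. He asked how much more is needed to cut out $\cR_n$, and whether the
integral points of $\cR_n$ are realizable. Dougherty, Freiling and Zeger \cite{DFZ}
settled the first question for $n=5$. It has recently been shown that for $n\ge20$ the
closure of $\cR_n$ is neither polyhedral nor semialgebraic \cite{NP}. As for the second
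question, the non-Pappus matroid is a nonrealizable integral point \cite{SA}, and
multilinearity of matroids is undecidable \cite{KY}.

These results leave little hope for an exact description of $\cR_n$, but they do not say
how much of $\cP_n$ the missing inequalities remove. Since $\cR_n$ has exponential
dimension and infinitely many constraints, it might be exponentially thin inside
$\cP_n$. We show that it is not. The reason is the following construction, our main
result, in which the family $\cS$ is completely arbitrary and the constant depends on
neither $n$ nor $r$.

\begin{theorem}\label{thm:main}
Let $1\le r\le n$, and let $\cS$ be any family of $r$-element subsets of $[n]$. Then
\[
P_{\cS}=4U_r-\chi_{\cS}
\]
is multilinear over every field. Furthermore, for every prime $p$ there is a $\nu$ such
that $P_{\cS}$ itself is realizable over the division ring $D_{p,\nu}$ of
Section~\ref{sect:operations}.
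\end{theorem}

To compare the two cones, let $\cR_n^1\subseteq\cP_n^1$ be the bounded parts of $\cR_n$
and $\cP_n$ on which $h([n])\le1$. Cubes are taken parallel to the coordinate axes of
$H_n$.

\begin{theorem}\label{thm:size}
The following hold for the realizable cone.
\begin{enumerate}[(a)]
\item The body $\cR_n^1$ contains a cube of side $1/(2n(n+1))$, while $\cP_n^1$ contains
no cube of side greater than $1/n^2$.
\item As $n\to\infty$,
\[
\left(\frac{\vol\cR_n^1}{\vol\cP_n^1}\right)^{1/N}\ \ge\ \frac{1}{4e}-o(1).
\]
\item Every linear rank inequality $I(h)=\sum_A c_A\,h(A)$ satisfies
\begin{equation}\label{eq:strength}
\sum_{|A|=r}\max\{c_A,0\}\ \le\ 4\,I(U_r)\qquad (1\le r\le n).
\end{equation}
\end{enumerate}
\end{theorem}

The proof applies equally to the cone generated by arrangements over any one field.
Arrangements over a finite field give random variables with proportional entropies
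\cite{HRSV}. So Theorem~\ref{thm:size} also holds for the closed cone of entropy
functions, and (\ref{eq:strength}) holds for every information inequality.

The constant in (\ref{eq:strength}) measures the strength of an inequality. For the basic
inequalities it can be taken to be $2$. Kinser's $I_n$ has coefficient $1$ on $2n-3$
pairs and $I_n(U_2)=n-2$, so it requires $2+1/(n-2)$. In particular, Ingleton's
inequality shows that the $4$ in Theorem~\ref{thm:main} cannot be replaced by a number
below $5/2$. In the other direction, averaging matroids with a single nonbasis gives
Theorem~\ref{thm:main} only with $\binom nr$ in place of $4$.
Proposition~\ref{prop:dimension} shows that for $r=\lfloor n/2\rfloor$ an exponential
loss is unavoidable if one uses only arrangements of dimension $2^{o(n)}$.

Next we turn to integral points. Nelson \cite{Nel} proved that for $n\ge12$ at most
$2^{n^3/4}$ matroids on $[n]$ are realizable. Nelson and van der Pol \cite{NvdP} showed
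that doubly exponentially many satisfy Ingleton's inequality. We obtain doubly
exponentially many which satisfy \emph{all} linear rank inequalities and are algebraic
as well.

\begin{theorem}\label{thm:count}
Let $n\ge 8$ and $m=\lfloor n/4\rfloor$.
\begin{enumerate}[(a)]
\item The cone $\cR_n$ has at least $2^{\binom{n}{\lfloor n/2\rfloor}}$ integral points
with all singleton values at most $4$. Among all such integral points, at most
$2^{16n^3}$ are realizable.
\item At least $2^{\binom{m}{\lfloor m/2\rfloor}}=2^{2^{n/4-o(n)}}$ matroids on $[n]$ are
simultaneously multilinear over every field and algebraic in every positive
characteristic.
\end{enumerate}
In particular, almost no algebraic matroid and almost no multilinear matroid is
realizable.
\end{theorem}

Matroids algebraic in characteristic $0$ are realizable \cite{Ing}, so Nelson's bound
applies to them, and (b) fails there. We know of no earlier doubly exponential lower
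bound for the number of algebraic matroids.

Our last application is to secret sharing. For $r<n$, an access structure on $[n]$ is
\textbf{$r$-uniform} if all sets of size greater than $r$ are authorized and no smaller
set is, while the sets of size $r$ are arbitrary. The \textbf{information ratio} of a
scheme is the length of its longest share divided by the length of the secret.
Applebaum and Arkis \cite{AA} achieved a ratio depending only on $r$. The best general
bound known to us is $O(r^2)$, from \cite{ABFNP}.

\begin{corollary}\label{cor:sharing}
Over every finite field, every uniform access structure has a perfect multilinear secret
sharing scheme of information ratio at most $4$.
\end{corollary}

The proof of Theorem~\ref{thm:main} owes a central idea to complexity theory. Potechin
\cite{Pot} showed that every Boolean function has linear amortized branching program
size. Applebaum and Arkis \cite{AA} obtained a related protocol for conditional
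disclosure of secrets, which also has rate $4$. Our commutator, which reads its input four
times, is an algebraic form of these constructions and descends from Barrington's
commutator trick \cite{Bar}. We add two ingredients. One is a Vandermonde arrangement
that reads an arbitrary $r$-subset at no extra cost and controls the rank of every other
subset exactly. The other is a realization of the commutator in a division ring of
Frobenius operators.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Operations on polymatroids}\label{sect:operations}

We need two standard operations, and include the proofs. The first adds an element in
general position, as in \cite{Lov}. For a polymatroid $P$ on $[n]$ and $B\subseteq[n]$,
extend $P$ to a function $P^B$ on the subsets of $[n+1]$ by
\[
P^B(A\cup\{n+1\})=\min\{P(A)+1,\ P(A\cup B)\}\qquad(A\subseteq[n]).
\]

\begin{lemma}\label{lem:extend}
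If $kP$ is realizable over a division ring with more than $2^n$ elements, then so is
$kP^B$. If $P$ is multilinear over a field $K$, then so is $P^B$.
\end{lemma}

\begin{proof}
Let $V_1,\dots,V_n$ realize $kP$. Choose $y_1,\dots,y_k\in V_B$ in turn, taking $y_j$
outside each subspace $V_A+\langle y_1,\dots,y_{j-1}\rangle$ that does not contain
$V_B$. This is possible because $V_B$ is not a union of $2^n$ proper subspaces. With
$V_{n+1}=\langle y_1,\dots,y_k\rangle$ we get
\[
\dim(V_A+V_{n+1})=\min\{\dim V_A+k,\ \dim V_{A\cup B}\},
\]
as required. If $K$ is too small, extend scalars to a large finite extension $K'$, make
this choice, and restrict scalars. The last step multiplies every dimension by $[K':K]$.
\end{proof}

The second operation, which goes back to Lindstr\"om \cite{Lin}, turns linear dependence
into algebraic dependence. For a prime $p$ and $\nu\ge1$, let
$R=\F_{p^\nu}[\Phi]$ be the skew polynomial ring in which $\Phi c=c^p\Phi$. The element
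$t=\Phi^\nu$ is central, and $R$ is a domain which is free of rank $\nu^2$ over
$\F_p[t]$. Hence
\[
D_{p,\nu}=R\otimes_{\F_p[t]}\F_p(t)
\]
is a division ring. It is the cyclic algebra of degree $\nu$ over its center $\F_p(t)$
defined by the extension $\F_{p^\nu}(t)$, its Frobenius automorphism, and the element $t$.

\begin{lemma}\label{lem:algebraic}
A matroid which is realizable over $D_{p,\nu}$ is algebraic in characteristic $p$.
\end{lemma}

\begin{proof}
After clearing central denominators, the matroid is given by row vectors in $R^d$. Let
$R$ act on $\F_{p^\nu}[x_1,\dots,x_d]$, with $\Phi$ raising to the $p$th power. Attach to
$v=(a_1,\dots,a_d)$ the polynomial $\hat v=\sum_j a_j(x_j)$. Then $\widehat{cv}=c(\hat v)$
for $c\in R$, so a nontrivial left linear relation among vectors gives a nontrivial
algebraic relation among their polynomials.

Conversely, extend an independent set of vectors to a basis $v_1,\dots,v_d$ of
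$D_{p,\nu}^d$ lying in $R^d$. Some nonzero $\lambda\in\F_p[t]$ multiplies each standard
basis vector into $\sum_i Rv_i$. Thus each $\lambda(x_j)$ is a polynomial in the
$\hat v_i$. So every $x_j$ is algebraic over $\F_{p^\nu}(\hat v_1,\dots,\hat v_d)$, and
the $\hat v_i$ are algebraically independent.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Theorem \ref{thm:main}}\label{sect:proof}

\subsection{The arrangement}

We first build the arrangement over any ring containing three suitable units, and then
supply two such rings.

\begin{definition}
Let $M\ge2$ and $Z\subseteq\{0,\dots,M-1\}$. Given units $T,a,b$ of a ring $\Lambda$, put
\[
a_m=T^maT^{-m},\qquad w_m=a_m\,b\,a_m^{-1}\,b^{-1}\qquad(0\le m<M).
\]
We call $(T,a,b)$ a \textbf{selector} for $Z$ if
\begin{enumerate}[({S}1)]
\item $T^d-1$ is a unit for $0<d<M$;
\item $w_m=1$ for $m\in Z$, and $w_m-1$ is a unit for $m\notin Z$.
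\end{enumerate}
\end{definition}

Fix $n$, $r$ and $\cS$ as in the theorem. Encode $X\subseteq[n]$ by the integer
$m(X)=\sum_{i\in X}2^{i-1}$, and take
\[
M=2^n,\qquad Z=\{m(X):X\in\cS\}.
\]

\begin{prop}\label{prop:arrangement}
Suppose that $\Lambda$ contains a selector for $Z$. Then the free left module
$V=\Lambda^{4r}$ has submodules $V_1,\dots,V_n$ with the following properties.
\begin{enumerate}[(a)]
\item If $|A|<r$, then $V_A$ is free of rank $4|A|$.
\item If $|A|>r$, then $V_A=V$.
\item If $|A|=r$, then $V/V_A\cong\Lambda$ for $A\in\cS$, and $V_A=V$ for $A\notin\cS$.
\end{enumerate}
\end{prop}

\begin{proof}
Put $\tau_i=T^{2^{i-1}}$, so that $\tau_X:=\prod_{i\in X}\tau_i=T^{m(X)}$. The subring
generated by $T^{\pm1}$ and the inverses in (S1) is commutative. In this subring every
$\tau_i$ is a unit, and so is every $\tau_i-\tau_{i'}$ with $i\ne i'$. So every square
Vandermonde matrix $(\tau_i^{\,l})$, with $i$ running over a subset of $[n]$ and $l$ over
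consecutive integers, is invertible.

Name the basis vectors of $V$ as $e_1,\dots,e_4$ and $f_{j,l}$, where $1\le j\le4$ and
$1\le l\le r-1$. Let $E$ be the span of $e_1,\dots,e_4$. Define $p_j,q_j\in E$ by the
following table.
\begin{center}
\begin{tabular}{|c|c|c|c|c|}
\hline
$j$ & $1$ & $2$ & $3$ & $4$\\
\hline
$p_j$ & $e_1$ & $b\,e_3$ & $e_3$ & $b^{-1}e_1$\\
$q_j$ & $a\,e_2$ & $e_2$ & $a^{-1}e_4$ & $e_4$\\
\hline
\end{tabular}
\end{center}
Let $V_i$ be generated by the four vectors
\[
v_{i,j}=p_j+\sum_{l=1}^{r-1}\tau_i^{\,l}f_{j,l}+(-1)^r\tau_i^{\,r}q_j\qquad(1\le j\le4).
\]
For a fixed $j$ and coefficients $\lambda_i\in\Lambda$, we have
\begin{equation}\label{eq:combination}
\sum_{i\in A}\lambda_iv_{i,j}=z_0\,p_j+\sum_{l=1}^{r-1}z_l\,f_{j,l}+(-1)^rz_r\,q_j,
\qquad\text{where } z_l=\sum_{i\in A}\lambda_i\tau_i^{\,l}.
\end{equation}
Note that different values of $j$ involve disjoint sets of the vectors $f_{j,l}$.

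If $|A|<r$, then $z_1,\dots,z_{|A|}$ determine the $\lambda_i$. So the $4|A|$ vectors
$v_{i,j}$ with $i\in A$ are independent, even modulo $E$. This proves (a). If $|A|>r$,
then $z_0,\dots,z_r$ can be prescribed arbitrarily. So $V_A$ contains every $p_j$, $q_j$
and $f_{j,l}$, which proves (b).

Now let $|A|=r$. Here $z_0,\dots,z_{r-1}$ can be prescribed arbitrarily, so $V_A+E=V$.
Write $\prod_{i\in A}(x-\tau_i)=\sum_{l=0}^r g_lx^l$. This polynomial vanishes at $\tau_i$
for each $i\in A$, and therefore
\[
\sum_{l=0}^r z_l\,g_l=0,\qquad\text{with } g_r=1 \text{ and } g_0=(-1)^r\tau_A .
\]
The vector (\ref{eq:combination}) lies in $E$ exactly when $z_1=\dots=z_{r-1}=0$. In that
case $z_r=-(-1)^rz_0\tau_A$, and the vector equals $z_0(p_j-\tau_Aq_j)$. It follows that
$V_A\cap E$ is generated by the four vectors $p_j-\tau_Aq_j$.

Hence $V/V_A\cong E/(V_A\cap E)$ is the module with generators $e_1,\dots,e_4$ and
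relations
\[
e_1=\tau_Aa\,e_2,\qquad e_2=\tau_A^{-1}b\,e_3,\qquad
e_3=\tau_Aa^{-1}e_4,\qquad e_4=\tau_A^{-1}b^{-1}e_1 .
\]
Eliminating $e_2$, $e_3$ and $e_4$ leaves one generator and the single relation
\[
e_1=(\tau_Aa\tau_A^{-1})\,b\,(\tau_Aa^{-1}\tau_A^{-1})\,b^{-1}e_1=w_{m(A)}\,e_1 .
\]
So $V/V_A\cong\Lambda/\Lambda(1-w_{m(A)})$. Since $m$ is injective, (c) follows from (S2).
\end{proof}

\subsection{Selectors in matrix rings}

\begin{lemma}\label{lem:matrix}
For every field $K$ and all $M$ and $Z$, some nonzero finite dimensional $K$-algebra
contains a selector for $Z$.
\end{lemma}

\begin{proof}
Choose $\ell\in\{2,3\}$ different from the characteristic of $K$. Let $K'$ be a finite
extension of $K$ containing a primitive $\ell$th root of unity $\zeta$ and a nonzero
element $\theta$ with $\theta^j\ne1$ for $0<j\le M^2$. Let $x$ be the cyclic permutation
matrix of size $\ell$ and $z=\operatorname{diag}(1,\zeta,\dots,\zeta^{\ell-1})$, with the
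direction of the cycle chosen so that $zx=\zeta xz$.

Let $W$ be the tensor product of $M$ copies of $(K')^\ell$, indexed by $\Z/M\Z$, and take
$\Lambda=\End_{K'}(W)$. Write $x_j$ and $z_j$ for $x$ and $z$ acting on the $j$th factor.
Let $C$ permute the factors cyclically, so that $Cz_jC^{-1}=z_{j+1}$ and $C^M=1$. Set
\[
T=\theta C,\qquad a=z_0,\qquad b=\prod_{j\notin Z}x_j .
\]
For $0<d<M$, the element $T^d-1$ divides the nonzero scalar $T^{dM}-1=\theta^{dM}-1$,
which gives (S1). Also $a_m=z_m$. So $w_m=1$ for $m\in Z$ and $w_m=\zeta$ for
$m\notin Z$, which gives (S2).
\end{proof}

For this $\Lambda$, Proposition~\ref{prop:arrangement} says that
$\dim_KV_A=P_{\cS}(A)\dim_K\Lambda$ for every $A$. This proves the first statement of
Theorem~\ref{thm:main}.

\subsection{Selectors in division rings}

We use three classical facts about a central division algebra $D$ of degree $\nu$ over a
global field $K_0$; see \cite[\S\S 7, 28, 32]{Rei}.
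\begin{enumerate}[(i)]
\item A finite extension $L/K_0$ splits $D$ if, at every place of $K_0$, the local index
of $D$ divides all the local degrees of $L$ (Albert--Brauer--Hasse--Noether).
\item A splitting field of degree $\nu$ embeds in $D$ over $K_0$.
\item Every $K_0$-automorphism of a subfield of $D$ containing $K_0$ is induced by
conjugation in $D$ (Skolem--Noether).
\end{enumerate}

\begin{lemma}\label{lem:division}
For every prime $p$ and all $M$ and $Z$, the division ring $D_{p,\nu}$ with $\nu=Mp^M$
contains a selector for $Z$.
\end{lemma}

\begin{proof}
Put $q=p^M$, $K_0=\F_p(t)$ and $D=D_{p,\nu}$. Consider the field
\[
L=\F_q(t,y),\qquad\text{where } y^q-y=t+t^{-1}.
\]
The right hand side has simple poles at $t=0$ and $t=\infty$. So $L/\F_q(t)$ has degree
$q$ and is totally ramified at both places. These places are inert in $\F_q(t)/K_0$.
Hence $[L:K_0]=\nu$, and $L$ has local degree $\nu$ at $0$ and at $\infty$.

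At every other place of $K_0$, the element $t$ is a unit and $\F_{p^\nu}(t)/K_0$ is
unramified, so the cyclic algebra $D$ is split there. By (i) and (ii), we may regard $L$
as a subfield of $D$.

Let $\sigma$ be the automorphism of $L$ which fixes $t$ and $y$ and raises the elements
of $\F_q$ to the $p$th power. It has order $M$. Choose $\omega\in\F_q$ whose conjugates
$\omega^{p^m}$, $0\le m<M$, form a basis of $\F_q$ over $\F_p$. Since the trace form is
nondegenerate, there is a $c\in\F_q$ with
\[
\Tr(\omega^{p^m}c)=
\begin{cases}0& m\in Z,\\ 1& m\notin Z.\end{cases}
\]
Let $\beta$ be the automorphism of $L$ which fixes $\F_q(t)$ and sends $y$ to $y+c$. By
(iii), there are units $T$ and $b$ of $D$ whose conjugation actions on $L$ are $\sigma$
and $\beta$. Finally, put
\[
a=\sum_{j=0}^{M-1}(\omega y)^{p^j}\in L .
\]
This is a nonzero polynomial in $y$ of degree less than $q$, so $a\ne0$.

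We have $T^d\ne1$ for $0<d<M$ because $\sigma^d\neq1$, and this gives (S1). Moreover
$a_m=\sigma^m(a)=\sum_j(\omega^{p^m}y)^{p^j}$, so
\[
b\,a_m\,b^{-1}=\beta(a_m)=a_m+\Tr(\omega^{p^m}c).
\]
Thus $w_m=1$ exactly when $m\in Z$. Every nonzero element of $D$ is a unit, so (S2) holds.
\end{proof}

Over $\Lambda=D_{p,\nu}$, Proposition~\ref{prop:arrangement} gives
$\dim V_A=P_{\cS}(A)$ for every $A$. This completes the proof of Theorem~\ref{thm:main}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Consequences of the construction}\label{sect:consequences}

\subsection{Size of the cone}

Any function from the $r$-subsets of $[n]$ to $[0,1]$ is a convex combination of
functions $\chi_{\cS}$. So, by summing over $r$, Theorem~\ref{thm:main} gives
\begin{equation}\label{eq:box}
4\sum_{r=1}^n s_rU_r-f\ \in\ \cR_n
\end{equation}
for all $s_1,\dots,s_n\ge0$ and all $f\in H_n$ with $0\le f(A)\le s_{|A|}$ for
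$A\ne\emptyset$. This box lies in $\cR_n^1$ as soon as $4\sum_r rs_r\le1$.

\begin{proof}[Proof of Theorem \ref{thm:size}]
For (c), evaluate $I$ on $P_{\cS}$, where $\cS$ consists of the $r$-sets $A$ with $c_A>0$.

For the first half of (a), take every $s_r$ equal to $1/(2n(n+1))$ in (\ref{eq:box}). For
the second half, suppose that $\cP_n^1$ contains a cube of side $s$, and let $h$ be its
top vertex. Lowering any set of coordinates of $h$ by $s$ preserves the basic
inequalities. Hence
\[
h([n])-h([n]\setminus\{i\})\ge s,\qquad
h(B\cup\{i\})-h(B)\ \ge\ h(B\cup\{i,j\})-h(B\cup\{j\})+2s
\]
for distinct $i,j\notin B$. These give $h([k])-h([k-1])\ge s+2s(n-k)$. Summing over $k$
yields $1\ge h([n])\ge sn^2$.

It remains to prove (b). Taking $s_r=\binom nr/(4rN)$ in (\ref{eq:box}) gives
\begin{equation}\label{eq:lower}
\vol\cR_n^1\ \ge\ \prod_{A\ne\emptyset}s_{|A|}.
\end{equation}

To bound $\vol\cP_n^1$ from above, we cover $\cP_n^1$ by $n!$ simplices. Fix a linear
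order $\pi$ of $[n]$. For $|A|\ge2$, let $i$ and $j$ be the first two elements of $A$ in
this order, and put
\[
\delta_A^\pi(h)=h(A\setminus\{i\})+h(A\setminus\{j\})-h(A)-h(A\setminus\{i,j\}).
\]
For $|A|=1$, put $\delta^\pi_A(h)=h(A)$. These functionals are nonnegative on $\cP_n$.
The change of coordinates $h\mapsto(\delta_A^\pi(h))_A$ is triangular with diagonal
entries $\pm1$, so it preserves volume. Define weights
\[
\mu_1=\frac1{n^2},\qquad \mu_r=\frac{r-1}{\binom nr}\quad(2\le r\le n).
\]

Let $h\in\cP_n^1$. Write $\bar h_r$ for the average of $h$ on the $r$-sets, and
$d_r=\bar h_r-\bar h_{r-1}\ge0$. For $r\ge2$, the average of $\delta_A^\pi(h)$ over all
$\pi$ and all $r$-sets $A$ is $d_{r-1}-d_r$. Therefore the average over $\pi$ of
$\sum_A\mu_{|A|}\delta^\pi_A(h)$ is at most
\[
\frac1n+\sum_{r=2}^n(r-1)(d_{r-1}-d_r)\ \le\ \frac1n+\sum_{r=1}^{n-1}d_r\ \le\ 1+\frac1n .
\]
So for some $\pi$, the point $h$ lies in the simplex defined by $\delta_A^\pi\ge0$ and
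$\sum_A\mu_{|A|}\delta_A^\pi\le1+1/n$. This shows that
\begin{equation}\label{eq:upper}
\vol\cP_n^1\ \le\ n!\cdot\frac{(1+1/n)^N}{N!\,\prod_{A\neq\emptyset}\mu_{|A|}}.
\end{equation}

Now $1/(\mu_1s_1)=4Nn$, and $1/(\mu_rs_r)=4Nr/(r-1)$ for $r\ge2$. Dividing
(\ref{eq:upper}) by (\ref{eq:lower}) and using $N!\ge(N/e)^N$, we obtain
\[
\frac{\vol\cP_n^1}{\vol\cR_n^1}\ \le\
n!\,n^n\,\bigl(4e(1+1/n)\bigr)^N\prod_{|A|\ge2}\frac{|A|}{|A|-1}.
\]
The logarithm of the last product is at most $\sum_{|A|\ge2}1/(|A|-1)=O(N/n)$. Taking
$N$th roots proves (b).
\end{proof}

\subsection{Integral points}

Suppose that each subspace in an arrangement of $n$ subspaces has dimension at most $d$.
Choosing $d$ spanning vectors in each one gives a realizable matroid on $nd$ elements,
and this matroid determines the rank function of the arrangement. By Nelson's theorem
\cite{Nel}, it follows that for $nd\ge12$, over all fields together,
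\begin{equation}\label{eq:nelson}
\text{there are at most } 2^{(nd)^3/4}\text{ such rank functions.}
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:count}]
The polymatroids $P_{\cS}$ with $r=\lfloor n/2\rfloor$ are distinct integral points of
$\cR_n$. Together with (\ref{eq:nelson}) for $d=4$, this proves (a).

For (b), start with $P_{\cS}$ on $[m]$, where $r=\lfloor m/2\rfloor$. For each $i\in[m]$,
apply the operation $P\mapsto P^{\{i\}}$ four times. Then delete the original $m$
elements. The result is a matroid $Q_{\cS}$ on $4m$ elements, whose definition involves
no choice of field. By Theorem~\ref{thm:main} and Lemma~\ref{lem:extend}, it is
multilinear over every field and realizable over some $D_{p,\nu}$ for every $p$. By
Lemma~\ref{lem:algebraic}, it is algebraic in every positive characteristic.

Since $P_{\cS}(\{i\})\le4$, the four new elements attached to $i$ span $V_i$. So
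$Q_{\cS}$ determines $P_{\cS}$, and hence $\cS$. Adding $n-4m$ loops gives the required
number of matroids on $[n]$. The final statement follows by comparison with
(\ref{eq:nelson}) for $d=1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:sharing}]
Let $\cS$ be the family of unauthorized $r$-sets. Then $A$ is authorized if
$P_{\cS}(A)=4r$, and otherwise $P_{\cS}(A)\le4r-1$. By Theorem~\ref{thm:main} and
Lemma~\ref{lem:extend}, some multiple $kP_{\cS}^{[n]}$ is realized over the given field,
say by $V_1,\dots,V_{n+1}\subseteq V$. Here $\dim V_{n+1}=k$, and $\dim V_i\le4k$ for
$i\le n$. We have $V_{n+1}\subseteq V_A$ if $A$ is authorized, and $V_{n+1}\cap V_A=0$
if it is not.

Choose a linear form on $V$ uniformly at random. Take its restriction to $V_{n+1}$ as the
secret and its restriction to $V_i$ as the $i$th share. The shares of $A$ determine the
secret in the first case, and are independent of it in the second.
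\end{proof}

\subsection{Necessity of large dimension}

The arrangements in Section~\ref{sect:proof} have very large dimension. We show that
exponential dimension is needed, even if one allows positive combinations of
arrangements over different fields and a much larger constant than $4$.

\begin{prop}\label{prop:dimension}
Let $nd\ge12$, and let $\cR_n(d)$ be the cone generated by arrangements in spaces of
dimension at most $d$. If $cU_r-\chi_{\cS}\in\cR_n(d)$ for every family $\cS$ of
$r$-sets, then
\[
c\ \ge\ \frac{1}{2r\,(nd)^{3/2}}\binom nr^{1/2}.
\]
\end{prop}

\begin{proof}
Put $\lambda=(nd)^{3/2}$. Choose independent uniform signs $\varepsilon_A$ for the
$r$-sets $A$, and let $J(h)=\sum_{|A|=r}\varepsilon_Ah(A)$. For a fixed polymatroid $h$,
Hoeffding's inequality shows that
\begin{equation}\label{eq:hoeffding}
|J(h)|\ \le\ \lambda\binom nr^{1/2}h([n])
\end{equation}
fails with probability at most $2e^{-\lambda^2/2}$. By (\ref{eq:nelson}), the cone
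$\cR_n(d)$ has at most $2^{\lambda^2/4}$ generators. So for some choice of signs,
(\ref{eq:hoeffding}) holds for all the generators, and hence on the whole cone.

Let $\cS_+$ and $\cS_-$ be the families on which $\varepsilon_A$ equals $1$ and $-1$,
and put $h_\pm=cU_r-\chi_{\cS_\pm}$. Then $J(h_-)-J(h_+)=\binom nr$ and
$h_\pm([n])\le cr$. The bound follows from (\ref{eq:hoeffding}).
\end{proof}

In particular, for $r=\lfloor n/2\rfloor$ there are families $\cS$ for which the least
realizable multiple $kP_{\cS}$ has $k\ge2^{n/3-o(n)}$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Future directions}\label{sect:future}

We have determined the size of $\cR_n$ only up to a constant factor. Let $\kappa$ be the
least constant which can replace $4$ in (\ref{eq:strength}) for all $n$ and $r$. We know
that $5/2\le\kappa\le4$.

\begin{question}
What is $\kappa$? In particular, is there a linear rank inequality which is stronger than
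Ingleton's in this sense?
\end{question}

The lower bound in Theorem~\ref{thm:count}(a) has the form $2^{2^{n-o(n)}}$. This is best
possible, since there are at most $(4n+1)^{2^n}$ polymatroids with singleton values at
most $4$. For matroids we lose a factor of $4$ in the second exponent, because each
subspace has to be split into four elements, and we do not know whether this loss is
necessary.

\begin{question}
Are there $2^{2^{n-o(n)}}$ algebraic matroids on $[n]$? Are there this many multilinear
ones?
\end{question}

Finally, the multiplier supplied by Lemma~\ref{lem:matrix} is doubly exponential in $n$,
and so is the length of the secret in Corollary~\ref{cor:sharing}. The lower bound from
Proposition~\ref{prop:dimension} is only singly exponential.

\begin{question}
Is there an absolute constant $c$ such that every $cU_r-\chi_{\cS}$ has a realizable
multiple $k(cU_r-\chi_{\cS})$ with $k\le2^{O(n)}$?
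\end{question}

\end{document}
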